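\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd,mathtools}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\kf}{\mathfrak k}
\newcommand{\tf}{\mathfrak t}
\newcommand{\hf}{\mathfrak h}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hkq}{{\sslash\mkern-6mu/}}
\newcommand{\impl}{\textup{impl}}
\newcommand{\reg}{\textup{reg}}
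\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\LIE}{Lie}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}

\title[Convexity for hyperk\"ahler moment maps]
{Convexity and connectedness for hyperk\"ahler moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C26, 53D20, 31C12}

\begin{abstract}
  We prove the hyperk\"ahler analogue of the convexity and
  connectedness theorem of Atiyah and Guillemin--Sternberg: the moment
  map of an effective tri-Hamiltonian torus action on a complete
  connected hyperk\"ahler manifold is surjective, and all its fibres
  are connected.  A version for singular quotients, combined with
  hyperk\"ahler implosion, gives a non-abelian convexity theorem for
  $\SU(n)$.
\end{abstract}

\maketitle

\section*{Introduction}

Dancer, Kirwan and Swann \cite{DKS} constructed a hyperk\"ahler
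version of symplectic implosion \cite{GJS}.  It replaces a
tri-Hamiltonian action of $\SU(n)$ by an action of the maximal torus
on a singular hyperk\"ahler quotient.  In symplectic geometry the
first reward for passing to a torus is the theorem of Atiyah \cite{At}
and Guillemin--Sternberg \cite{GS}: on a compact connected manifold
the moment map has convex image and connected fibres.  Kirwan
\cite{Ki} proved its non-abelian counterpart.

In hyperk\"ahler geometry no general theorem of this kind has been
available, even for tori.  The manifolds are non-compact and the
moment maps are rarely proper, so gradient lines may escape to
infinity; this is a basic difficulty in the Morse theory of
$\abs\mu^2$ (see \cite{JKK,Fi}).  Much is known in algebraic
situations, such as linear torus actions \cite{BD}, quiver varieties
\cite{CB} and Hamiltonian actions on algebraic varieties \cite{Kn,Lo}.
For general complete metrics the closest results concern tori of the
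largest possible dimension, $\dim M=4\dim T$.  There Bielawski
\cite{Bi}, for finite topological type, and Dancer and Swann
\cite{DS2}, in general, classified the manifolds.  It is deduced in
\cite{DS2} that these moment maps are surjective with connected
fibres, and it is shown that both properties can fail for non-abelian
groups.

We shall prove that they never fail for a torus.  Our main result,
Theorem~\ref{thm:main}, is that \emph{the moment map
$\mu\colon M\to\tf^*\otimes\R^3$ of an effective tri-Hamiltonian torus
action on a complete connected hyperk\"ahler manifold is surjective,
and all its fibres are connected.}  Thus every torus reduction, smooth
or singular, is non-empty and connected.  Nothing is assumed about the
curvature, volume growth or topology of $M$, and $M$ need not be
algebraic.

Surjectivity, and connectedness of the regular part of each fibre,
also hold for the strata of singular hyperk\"ahler quotients, once we
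pass to their closures for the first statement.  We may therefore
apply them to implosions.  Suppose that $\SU(n)$ acts on a complete
connected $M$ and that the complex moment map takes some regular
semisimple value.  We show in Theorem~\ref{thm:nonab} that the Kostant
varieties which meet its image are parametrised by the Weyl group
translates of a single affine subspace.  If the complex moment map is
somewhere a submersion, then every torus reduction of the implosion is
non-empty, and the number of components of a generic reduction is a
fixed divisor of $n!$.

The main new ingredient is an identity for circle actions
(Proposition~\ref{prop:identity}).  Each point $x$ with $\mu(x)\ne0$
singles out the complex structure in the direction of $\mu(x)$.  We
form the Kempf--Ness function of $x$ for that complex structure and
divide it by $\abs{\mu(x)}^2$.  The resulting function of $x$ turns
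out to be superharmonic.  Hence the points which do not flow to a
given non-empty regular level form a polar set, and such a set cannot
disconnect the manifold.

The paper is organised as follows.  In \S\ref{sec:actions} we fix
notation and recall the stratification of hyperk\"ahler quotients.  In
\S\ref{sec:complete} we compare distances along quaternionic lines and
deduce that actions on complete manifolds can be complexified.
Section~\ref{sec:flow} contains the identity and the connectedness of
regular levels, and \S\ref{sec:singular} deals with singular levels.
In \S\ref{sec:image} we determine the image of the moment map.
Finally, in \S\ref{sec:implosion} we turn to implosions and give some
examples.

\section{Tri-Hamiltonian actions}
\label{sec:actions}

Let $(Y,g,I_1,I_2,I_3)$ be hyperk\"ahler, with $I_1I_2=I_3$ and
$\omega_a=g(I_a\cdot,\cdot)$.  For $p\in\R^3$ put
$I_p=\sum p_aI_a$, so that
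$I_pI_q=-\langle p,q\rangle+I_{p\times q}$.  All actions in this paper
preserve the hyperk\"ahler structure and are tri-Hamiltonian.  That
is, they come with an equivariant map $\mu\colon Y\to\kf^*\otimes\R^3$
satisfying
\begin{equation*}
  \nabla\mu^\xi_a=I_aX_\xi\qquad(\xi\in\kf,\ a=1,2,3),
\end{equation*}
where $X_\xi$ is the vector field of $\xi$.  The endomorphism
$\nabla X_\xi$ is skew and commutes with each $I_a$.  The map
$\mu_\C=\mu_2+i\mu_3$ is $I_1$-holomorphic.

We write $\Delta$ for the trace of the Hessian.  Given a unit vector
$e$, put $e_0=e$ and $e_a=I_ae$, and let
\begin{equation*}
  \Delta_ef=\sum_{i=0}^3\Hess f(e_i,e_i)
\end{equation*}
be the trace over the quaternionic line of $e$.  These partial traces
are the basis of quaternionic pluripotential theory \cite{Al}.  The
following facts are standard (for the last, cf.~\cite{KLZ}).

\begin{lemma}
  \label{lem:basic}
  For every unit vector $e$, tangent vector $v$ at the same point, and
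  smooth function $h$ on an open subset of $\R^3$,
  \begin{enumerate}
  \item $\Delta_e\mu_a^\xi=0$;
  \item $\Delta(h\circ\mu^\xi)=\abs{X_\xi}^2\,(\Delta h)\circ\mu^\xi$;
  \item $\sum_{i=0}^3R(v,e_i,e_i,v)=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The form $\Hess\mu^\xi_1(e,e)=g(I_1\nabla_eX_\xi,e)$ is unchanged
  when $e$ is replaced by $I_1e$, and changes sign when $e$ is
  replaced by $I_2e$ or $I_3e$.  This gives (i).  Part (ii) follows,
  since the gradients $I_aX_\xi$ are orthogonal and of equal length.
  By the Bianchi identity the terms $i=0,1$ in (iii) add up to
  $R(v,I_1v,I_1e,e)$.  This changes sign when $e$ is replaced by
  $I_2e$, because $R(v,I_1v)$ commutes with $I_2$.
\end{proof}

Suppose that a torus $T$ acts and that $Y$ is connected.  Invariance
of $\mu$ gives $\omega_a(X_\xi,X_\eta)=0$.  So the tangent space to an
orbit and its images under $I_1,I_2,I_3$ are mutually orthogonal, and
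$\mu$ is a submersion exactly where the stabiliser is finite.

Let $T_Y$ be the kernel of the action and $\tf_Y$ its Lie algebra.
The restriction of $\mu$ to $\tf_Y$ is constant, so $\mu$ takes values
in the affine subspace
\begin{equation}
  \label{eq:flat}
  A(Y)=\{\zeta\in\tf^*\otimes\R^3:\zeta|_{\tf_Y}=\mu|_{\tf_Y}\}.
\end{equation}
We call a point \emph{principal} if its stabiliser is $T_Y$, and
\emph{regular} if its stabiliser has Lie algebra $\tf_Y$.  The local
flows of the fields $I_pX_\xi$ commute with $T$, so they preserve
stabilisers.

\begin{lemma}
  \label{lem:principal}
  The principal points form a connected dense open set.  Every regular
  point is a limit of principal points in the same fibre of $\mu$.
\end{lemma}

\begin{proof}
  We may assume that the action is effective.  The other points form a
  locally finite union of closed proper hyperk\"ahler submanifolds,
  which have codimension at least four.  Near a regular point $y$ the
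  map
  \begin{equation*}
    (\xi_1,\xi_2,\xi_3,y')\mapsto
    \exp(I_1X_{\xi_1})\exp(I_2X_{\xi_2})\exp(I_3X_{\xi_3})\,y'
  \end{equation*}
  is a local diffeomorphism from $\tf^3\times\mu^{-1}(\mu(y))$ to $Y$.
  The image point has the same stabiliser as $y'$, and this gives the
  second statement.
\end{proof}

\begin{definition}
  An action of a compact connected group $K$ is \emph{integrable} if,
  for every unit vector $p\in\R^3$, it extends to an $I_p$-holomorphic
  action of $K_\C$.
\end{definition}

For a torus this just says that all the vector fields $I_pX_\xi$ are
complete.

Now let a compact connected group $K$ act on $M$.  A \emph{stratum} of
$M\hkq K=\mu^{-1}(0)/K$ is a connected component of the set of points
of a given orbit type.  We shall use two results about strata.

\begin{theorem}
  \label{thm:strata}
  \leavevmode
  \begin{enumerate}
  \item \textup{(Dancer--Swann \cite{DS1})} The strata are
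    hyperk\"ahler manifolds.  Those of type $H$ are components of the
    hyperk\"ahler quotient, by the free action of $N_K(H)/H$, of the
    points with stabiliser $H$ in the components of $M^H$ that meet
    $\mu^{-1}(0)$.
  \item \textup{(Mayrand \cite{Ma})} If the action is integrable, the
    closure of a stratum is a union of strata.
  \end{enumerate}
\end{theorem}

If $K\times T$ acts on $M$, with moment map $(\mu_K,\mu_T)$, then
$\mu_T$ descends to a continuous map on $M\hkq K$.  It restricts to a
moment map for $T$ on each stratum.

\section{Completeness and complexification}
\label{sec:complete}

Because of Lemma~\ref{lem:basic}(iii), the Laplacian comparison
theorem holds separately on each quaternionic line.

\begin{lemma}
  \label{lem:support}
  Let $M$ be complete and connected, and let $\rho$ be the distance
  from a compact subset.  Near any $x\in M$ there is a smooth function
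  $b\geqslant\rho^2$ such that, at $x$,
  \begin{equation*}
    b=\rho^2,\qquad\abs{\nabla b}=2\rho,\qquad
    \Delta_eb=8\quad\text{for every unit vector $e$.}
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\gamma\colon[0,1]\to M$ be a shortest geodesic from the subset
  to $x$.  Extend $v\in T_xM$ to a parallel field $v(t)$, put
  $\gamma_v(t)=\exp_{\gamma(t)}(tv(t))$, and define
  $b(\exp_xv)=\int_0^1\abs{\dot\gamma_v}^2dt$.  Then
  $b\geqslant\rho^2$, with equality at $x$.  The first and second
  variation formulae give $\nabla b=2\dot\gamma(1)$ and
  \begin{equation*}
    \Hess b(v,v)=2\abs v^2
    -2\int_0^1t^2R(\dot\gamma,v(t),v(t),\dot\gamma)\,dt
  \end{equation*}
  at $x$.  The curvature terms cancel when we sum over a quaternionic
  line.
\end{proof}

The next argument is modelled on Liu's three-circle theorem in
K\"ahler geometry \cite{Liu}.

\begin{proposition}
  \label{prop:growth}
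  On a complete connected hyperk\"ahler manifold every triholomorphic
  Killing field grows at most linearly.  Hence every action of a
  compact connected group is integrable.
\end{proposition}

\begin{proof}
  Let $X$ be such a field.  The four vectors $\nabla_{e_i}X$ are
  orthogonal and of equal length.  Since
  $\tfrac12\Hess\abs X^2(e,e)=\abs{\nabla_eX}^2-R(X,e,e,X)$, we get
  \begin{equation*}
    \Delta_e\abs X^2=8\abs{\nabla_eX}^2,\qquad
    \sum_{i=0}^3\bigl(d\abs X^2(e_i)\bigr)^2
    \leqslant4\abs{\nabla_eX}^2\abs X^2.
  \end{equation*}
  So $u=(1+\abs X^2)^{-1}$ satisfies $\Delta_eu\leqslant0$ for all
  $e$.

  Let $\rho$ be the distance from a point, let $c$ be the minimum of
  $u$ on $\{\rho\leqslant1\}$, and fix $\beta>1$.  If
  $u-c\rho^{-2\beta}$ is negative somewhere on $\{\rho\geqslant1\}$,
  then it has a negative minimum at a point $x$ with $\rho(x)>1$.
  With $b$ as in Lemma~\ref{lem:support}, the function $u-cb^{-\beta}$
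  also has a local minimum at $x$.  But if $e$ is parallel to
  $\nabla b$ then
  $\Delta_eb^{-\beta}=4\beta(\beta-1)b^{-\beta-1}>0$ at $x$, which is
  a contradiction.  Letting $\beta\to1$ we obtain
  $1+\abs X^2\leqslant\rho^2/c$ for $\rho\geqslant1$.

  It follows that, for a unit vector $p$, the fields
  $X_\xi+I_pX_\eta$ are complete.  They integrate to a holomorphic
  action of the universal cover of $K_\C$.  This descends to $K_\C$,
  because $\pi_1(K_\C)=\pi_1(K)$ acts trivially.
\end{proof}

Strata are usually incomplete, but we shall see that they inherit
integrability.  Suppose that the action of $K$ extends
$I_1$-holomorphically to $K_\C$, so that $e^{is\eta}$ acts by the flow
of $I_1X_\eta$.  We recall some standard facts \cite{Ki2,HKLR}.  A
$K_\C$-orbit meets $\mu_1^{-1}(0)$ in at most one $K$-orbit, and at
such a point the stabiliser in $K_\C$ is the complexification of that
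in $K$.  If $Z$ is the part of $\mu^{-1}(0)$ where $K$ acts freely,
then $K_\C Z$ is open in $\mu_\C^{-1}(0)$, and $(Z/K,I_1)$ is the
complex manifold $K_\C Z/K_\C$.  We also need the usual numerical
criterion (cf.~\cite{Mu}).

\begin{lemma}
  \label{lem:criterion}
  Suppose that for each unit $\eta\in\kf$ we have
  $\mu_1^\eta(e^{is\eta}x)>0$ for some $s$.  Then $K_\C x$ meets
  $\mu_1^{-1}(0)$.
\end{lemma}

\begin{proof}
  The expression is non-decreasing in $s$, so by compactness one value
  $s_0>0$ works for all $\eta$.  The vector field
  $\eta\mapsto\mu_1(e^{i\eta}x)$ on $\kf\cong\kf^*$ then points
  outwards on the sphere of radius $s_0$, and so has a zero.
\end{proof}

\begin{lemma}
  \label{lem:inherit}
  Let $K\times T$ act integrably, with $K$ compact and connected and
  $T$ a torus.  Let $Z$ be the part of $\mu_K^{-1}(0)$ where $K$ acts
  freely.  Then $T$ acts integrably on $Z/K$.
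\end{lemma}

\begin{proof}
  It is enough to treat $I_1$, and to show that $T_\C$ preserves
  $K_\C Z$.  Take $x\in Z$, $\xi\in\tf$ and a unit $\eta\in\kf$.  The
  map
  \begin{equation*}
    (s,t)\mapsto(\mu_1^\eta,\mu_1^\xi)(e^{is\eta}e^{it\xi}x)
  \end{equation*}
  has as its derivative the Gram matrix of $X_\eta$ and $X_\xi$.  It
  is therefore the gradient of a convex function $\varphi$ on $\R^2$.
  For such a function $\lim_{s\to\infty}\partial_s\varphi(s,t)$ is
  independent of $t$.  The limit is positive for $t=0$, since
  $\mu_1^\eta(x)=0$ and $X_\eta(x)\ne0$.  By
  Lemma~\ref{lem:criterion}, the $K_\C$-orbit of $e^{i\xi}x$ contains
  a zero of $\mu_{K,1}$.  This orbit is free and $\mu_{K,\C}$ vanishes
  on it, so it meets $Z$.
\end{proof}

\begin{corollary}
  \label{cor:strata}
  If $K\times T$ acts on a complete manifold $M$, then $T$ acts
  integrably on every stratum of $M\hkq K$.
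\end{corollary}

\begin{proof}
  Use Theorem~\ref{thm:strata}(i), and put $L=N_K(H)/H$.  The
  components of $M^H$ are complete, so Proposition~\ref{prop:growth}
  and Lemma~\ref{lem:inherit} apply to $L^0\times T$.  It remains to
  take the free locus of the finite group $L/L^0$, divide by this
  group, and pass to a component.  These operations preserve
  completeness of the fields $I_pX_\xi$, $\xi\in\tf$, because the
  fields are $L/L^0$-invariant.
\end{proof}

\section{The radial flow}
\label{sec:flow}

Let $Y$ be a connected hyperk\"ahler manifold of dimension $4m$, not
necessarily complete.  Until Theorem~\ref{thm:regular} we consider an
integrable circle action on $Y$ whose vector field $X$ has no zeros.
Let $\mu\colon Y\to\R^3$ be its moment map.

For $x\in Y$ let $\gamma_x(s)$ be the integral curve of $-I_pX$
starting at $x$, where $p=\mu(x)$ is held fixed.  It exists for all
$s$, and
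\begin{equation*}
  \mu(\gamma_x(s))=t(s,x)\,\mu(x),\qquad
  t(s,x)=1-\int_0^s\abs X^2(\gamma_x(s'))\,ds'.
\end{equation*}
The function $t$ is smooth and $\partial_st<0$.  For a real number
$\eps<1$, which may be negative, let $\Omega_\eps$ be the set of $x$
for which $t(s,x)$ reaches the value $\eps$.  This is an open set
containing $\mu^{-1}(0)$.  Stopping the curve at that moment gives a
smooth equivariant map
\begin{equation*}
  \Phi_\eps\colon\Omega_\eps\to Y,\qquad\mu\circ\Phi_\eps=\eps\mu,
\end{equation*}
which is the identity on $\mu^{-1}(0)$.  Let $P_\eps$ be $d\Phi_\eps$
followed by projection onto the orthogonal complement of the
quaternionic line of $X$.  We write $\abs{P_\eps}$ for its
Hilbert--Schmidt norm.

Our normalised Kempf--Ness function is defined on the whole of $Y$ by
\begin{equation}
  \label{eq:E}
  E_\eps(x)=\int_0^\infty\bigl(t(s,x)-\eps\bigr)_+\,ds\in(0,\infty],
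\end{equation}
where $a_+=\max(a,0)$.  It is finite and smooth on $\Omega_\eps$.

\begin{proposition}
  \label{prop:identity}
  On $\Omega_\eps$ we have $\Delta E_\eps\leqslant0$.  More precisely,
  \begin{equation}
    \label{eq:identity}
    2\abs\mu^2\,\Delta E_\eps=4m-4-\abs{P_\eps}^2\leqslant0.
  \end{equation}
\end{proposition}

\begin{proof}
  By continuity we may work on the dense set where $\mu\ne0$.  We drop
  the subscript $\eps$ and write $\mu=r\nu$, with $r>0$ and
  $\abs\nu=1$.  Put
  \begin{equation*}
    \psi_s(x)=\gamma_x(s/r(x))=\exp(-sI_{\nu(x)}X)(x).
  \end{equation*}
  Then $\mu\circ\psi_s=r_s\nu$ for a real function $r_s$, with
  $r_0=r$.  Let $S=S(x)$ be the time at which $r_s=\eps r$.  Then
  $\Phi(x)=\psi_{S(x)}(x)$, and
  \begin{equation}
    \label{eq:Psi}
    \Psi\coloneqq r^2E=\int_0^S(r_s-\eps r)\,ds,\qquad
    d\Psi=\int_0^S(dr_s-\eps\,dr)\,ds.
  \end{equation}
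  Here and below $d$ acts on $r_s$ and $\psi_s$ with $s$ held fixed.

  \smallskip\emph{Step 1: the derivative of $\psi_s$ at $x$ commutes
  with $I_{\nu(x)}$.}  For $v\in T_xY$, the field $J(s)=d\psi_s(v)$ is
  the solution of
  \begin{equation*}
    \nabla_sJ=-I_\nu\nabla_JX-I_{d\nu(v)}X,\qquad J(0)=v.
  \end{equation*}
  Since $\mu_2+i\mu_3$ is $I_1$-holomorphic, and likewise for rotated
  triples, we have $d\nu(I_\nu v)=\nu\times d\nu(v)$.  Also
  $I_\nu I_{d\nu(v)}=I_{\nu\times d\nu(v)}$.  Hence $I_\nu J$ solves
  the corresponding equation for $I_\nu v$, as required.

  \smallskip\emph{Step 2: a formula for $\Phi^*\omega_a$.}  For a
  function $f$ define three one-forms
  \begin{equation*}
    D_af=-\nu_a\,df\circ I_\nu+f\,(\nu\times d\nu)_a.
  \end{equation*}
  With $J$ as above we have $d\mu(J)=dr_s(v)\,\nu+r_s\,d\nu(v)$.  By
  Step~1,
  \begin{equation*}
    g(X,J)=g(I_\nu X,I_\nu J)=\langle\nu,d\mu(I_\nu J)\rangle
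    =dr_s(I_\nu v).
  \end{equation*}
  Therefore
  \begin{equation}
    \label{eq:contraction}
    \omega_a(I_\nu X,J)=-\nu_a\,g(X,J)+(\nu\times d\mu(J))_a
    =(D_ar_s)(v).
  \end{equation}
  So the pull-back of $\omega_a$ by $(s,x)\mapsto\psi_s(x)$ is
  $\psi_s^*\omega_a-ds\wedge D_ar_s$.  This form is closed, and the
  homotopy formula gives
  $\omega_a-\Phi^*\omega_a=d\int_0^SD_ar_s\,ds$.  By \eqref{eq:Psi}
  this says that
  \begin{equation}
    \label{eq:pullback}
    \omega_a-\Phi^*\omega_a
    =dD_a\Psi+\eps S\,dD_ar+\eps\,dS\wedge D_ar.
  \end{equation}

  \smallskip\emph{Step 3: the trace of the right-hand side.}  Fix $x$
  and rotate the complex structures so that $\nu(x)=(1,0,0)$.  Put
  $V=\nabla r=I_\nu X$.  For a two-form $\beta$ let
  $\Lambda_a\beta=\frac12\sum_j\beta(v_j,I_av_j)$, the sum being over
  an orthonormal basis of $T_xY$.  Then
  \begin{equation*}
    \Lambda_a\omega_a=2m,\qquad
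    \Lambda_a(v^\flat\wedge w^\flat)=g(I_av,w),\qquad
    \Lambda_a\,d(I_a\nabla f)^\flat=\Delta f.
  \end{equation*}
  At $x$ we have $d\nu_1=0$ and $d\nu_a=(I_aX)^\flat/r$ for $a=2,3$,
  and
  \begin{align*}
    dD_1f&=d(I_1\nabla f)^\flat
      +\sum_{a=2,3}d\nu_a\wedge(I_a\nabla f)^\flat
      +2f\,d\nu_2\wedge d\nu_3,\\
    dD_2f&=d\nu_2\wedge(I_1\nabla f)^\flat-df\wedge d\nu_3.
  \end{align*}
  It follows that
  \begin{equation}
    \label{eq:traces}
    \Lambda_1dD_1f=\Delta f-\frac2rVf+\frac{2\abs X^2}{r^2}f,\qquad
    \Lambda_2dD_2f=\frac2rVf.
  \end{equation}
  By Lemma~\ref{lem:basic}(ii) we have $\Delta r^{-2}=2\abs X^2r^{-4}$,
  so
  \begin{equation}
    \label{eq:difference}
    \Lambda_1dD_1f-\Lambda_2dD_2f=r^2\Delta(f/r^2).
  \end{equation}
  This vanishes for $f=r$, as $1/r$ is harmonic.  Finally
  \eqref{eq:contraction} with $s=0$ gives $D_ar=(I_aV)^\flat$.  So
  $\Lambda_a(dS\wedge D_ar)=VS$ for each $a$.

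  \smallskip\emph{Step 4: the trace of the left-hand side.}  Put
  $\theta=X^\flat/\abs X^2$.  The part of $\omega_a$ along the
  quaternionic line of $X$ is
  $\theta\wedge d\mu_a+\abs X^{-2}d\mu_b\wedge d\mu_c$, where $(abc)$
  is cyclic.  We have $\Phi^*d\mu=\eps\,d\mu$ and $d\Phi(X)=X$.  So if
  $q=\abs X^2(x)/\abs X^2(\Phi(x))$, then
  \begin{equation*}
    \Lambda_a\Phi^*\omega_a
    =\tfrac12\langle I_aP,PI_a\rangle+\eps+\eps^2q.
  \end{equation*}
  Now $d\Phi$ differs from $d\psi_s|_{s=S}$ by $-dS\otimes I_1X$,
  which the projection removes.  By Step~1, $P$ commutes with $I_1$,
  and so $\langle I_1P,PI_1\rangle=\abs P^2$.  Apply $\Lambda_a$ to
  \eqref{eq:pullback} for $a=1,2$ and subtract.  Using
  \eqref{eq:difference} we obtain
  \begin{equation}
    \label{eq:CS}
    2r^2\Delta E=\langle I_2P,PI_2\rangle-\abs P^2.
  \end{equation}
  This is non-positive by the Cauchy--Schwarz inequality.

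  It remains to evaluate $\langle I_2P,PI_2\rangle$.  As $\nu$ is
  constant along $V$, we have
  $Vr_s=-\partial_sr_s=\abs X^2\circ\psi_s$.  From \eqref{eq:Psi} and
  the equation $r_S=\eps r$ we find
  \begin{equation*}
    V\Psi=(1-\eps)r-\eps S\abs X^2,\qquad VS=1-\eps q.
  \end{equation*}
  By \eqref{eq:traces}, the trace of \eqref{eq:pullback} for $a=2$ now
  reads
  \begin{equation*}
    2m-\tfrac12\langle I_2P,PI_2\rangle-\eps-\eps^2q
    =2(1-\eps)+\eps(1-\eps q).
  \end{equation*}
  Thus $\langle I_2P,PI_2\rangle=4m-4$, and \eqref{eq:CS} becomes
  \eqref{eq:identity}.
\end{proof}

We have no control yet over the boundary of $\Omega_\eps$.  To cross
it we truncate the integral \eqref{eq:E}, in the spirit of Kiselman's
minimum principle \cite{Kis}.  For the use of potential theory in
K\"ahler convexity theorems, compare \cite{HH}.

\begin{proposition}
  \label{prop:super}
  For each $\eps<1$, the function $E_\eps$ is either superharmonic on
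  the whole of $Y$ or identically $+\infty$.
\end{proposition}

\begin{proof}
  For $\sigma>0$ put
  $E^\sigma(x)=\int_0^\sigma(t(s,x)-\eps)_+\,ds$, a continuous
  function on $Y$.  Given $x_0$, let
  $\delta=\max(\eps,t(\sigma,x_0))$.  Then $\delta<1$ and
  $x_0\in\Omega_\delta$.  Since
  $(t-\eps)_+\leqslant(t-\delta)_++\delta-\eps$, we have
  \begin{equation*}
    E^\sigma\leqslant E_\delta+\sigma(\delta-\eps)
  \end{equation*}
  everywhere, and the choice of $\delta$ gives equality at $x_0$.  By
  Proposition~\ref{prop:identity} the right-hand side is smooth and
  superharmonic near $x_0$.  A continuous function with such an upper
  support at every point is superharmonic \cite{Ca}.  Finally
  $E^\sigma$ increases to $E_\eps$ as $\sigma\to\infty$, and $Y$ is
  connected.
\end{proof}

Recall that a superharmonic function is locally integrable, and that a
set on which it is infinite is called \emph{polar}.  A polar set has
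Hausdorff codimension at least two \cite[Chapters 2 and 10]{HKM}.  In
particular the complement of a closed polar set in $Y$ is connected
and dense.

\begin{corollary}
  \label{cor:circle}
  If $\mu^{-1}(0)$ is non-empty, then $Y\setminus\Omega_0$ is polar
  and $\mu^{-1}(0)$ is connected.
\end{corollary}

\begin{proof}
  We take $\eps=-1$.  The function $E_{-1}$ is finite on
  $\mu^{-1}(0)$, so it is superharmonic.  If $x\notin\Omega_0$ then
  $t(s,x)>0$ for all $s$, and so $E_{-1}(x)=\infty$.  Hence $\Omega_0$
  is connected, and $\Phi_0$ maps it onto $\mu^{-1}(0)$.
\end{proof}

\begin{theorem}
  \label{thm:regular}
  Let a torus $T$ act integrably on a connected hyperk\"ahler manifold
  $Y$.  Then the set of regular points in any fibre of the moment map
  is connected or empty.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:principal} we may replace $Y$ by its set of
  principal points and $T$ by $T/T_Y$.  The action is then free, and
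  it is still integrable.  After adding a constant to $\mu$ we may
  consider the zero fibre, which we assume to be non-empty.  Write
  $T=S^1\times T'$.  By Corollary~\ref{cor:circle} the manifold
  $Y\hkq S^1$ is connected, and by Lemma~\ref{lem:inherit} the free
  action of $T'$ on it is integrable.  The result follows by induction
  on $\dim T$.
\end{proof}

\section{Singular levels}
\label{sec:singular}

In this section $M$ is complete and connected.  A fibre of the moment
map need not contain any regular points, as the zero fibre for the
circle action on $\HH$ shows.  Extending the four-dimensional
terminology, we call a component of the fixed set of a circle subgroup
a \emph{nut} if it has real codimension four.

\begin{lemma}
  \label{lem:local}
  Let a torus $T$ act effectively on $M$.  Every point $x$ either lies
  on a nut or is a limit of regular points in the same fibre of $\mu$.
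\end{lemma}

\begin{proof}
  We may assume $\mu(x)=0$.  Write $\tf=\tf_x\oplus\mathfrak m$, where
  $\tf_x$ is the stabiliser.  Decompose $T_xM=B\oplus\HH^l$, where
  $\tf_x$ acts trivially on $B$ and with non-zero weights
  $a_1,\dots,a_l$ on $\HH^l$.  The weights span $\tf_x^*$, since the
  action is effective.  If one of them is not in the span of the
  others, then the others annihilate a circle, and this circle has a
  nut through $x$.

  Otherwise there is a relation $\sum c_ja_j=0$ with every $c_j\ne0$.
  The maps
  \begin{equation*}
    f_\delta(v)=(\delta^{-2}\mu|_{\tf_x},\,
    \delta^{-1}\mu|_{\mathfrak m})(\exp_x\delta v)
  \end{equation*}
  extend smoothly to $\delta=0$, where
  \begin{equation*}
    f_0(w,q)=\Bigl(\sum a_j\otimes h(q_j),\ d\mu(w)|_{\mathfrak m}\Bigr)
    \qquad(w\in B,\ q\in\HH^l).
  \end{equation*}
  Here $h\colon\HH\to\R^3$ is the quadratic moment map of the circle.
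  It is surjective, and is a submersion away from the origin.  The
  second component of $f_0$ is a linear surjection.  Choose $q_j$ with
  $h(q_j)=(c_j,0,0)$.  Then $(0,q)$ is a zero of $f_0$ at which $f_0$
  is a submersion.  By the implicit function theorem $f_\delta$ has
  such a zero near $(0,q)$ for all small $\delta$.  These give regular
  points of $\mu^{-1}(0)$ tending to $x$.
\end{proof}

To deal with nuts we use the exact form of \eqref{eq:identity}, which
bounds the energy of the maps $\Phi_\eps$.

\begin{proposition}
  \label{prop:nut}
  Suppose that a circle action on $M$ has a nut $F$.  Then $F$ is an
  entire fibre of the moment map.
\end{proposition}

\begin{proof}
  Normalise $\mu$ so that $\mu(F)=0$.  The complement $Y$ of the fixed
  set is connected, and the action on it is integrable by
  Proposition~\ref{prop:growth}.  So \S\ref{sec:flow} applies to $Y$.

  Near a point of $F$, both $\abs X^2$ and $\abs\mu$ are comparable to
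  the squared distance from $F$.  In particular $\mu$ vanishes there
  only on $F$, and $\abs X^2\geqslant c\abs\mu$ for some $c>0$.  While
  $\gamma_x$ stays in this neighbourhood, $\abs\mu$ decreases at the
  rate $\abs X$ per unit length, so the length travelled is at most
  $2(\abs{\mu(x)}/c)^{1/2}$.  Hence there is a non-empty open set
  $B\subset Y$ such that, for $x\in B$, we have $t(s,x)\searrow0$, and
  $\gamma_x(s)$ converges to a point of $F$.

  The set $B$ is disjoint from $\Omega_0$.  So, by
  Corollary~\ref{cor:circle}, $\mu$ has no zeros in $Y$.  By
  Lemma~\ref{lem:local}, the components of $\mu^{-1}(0)$ are therefore
  all nuts.  Suppose that there is a second one $F'$, with
  corresponding open set $B'$.

  Wherever $\inf_st(s,x)\leqslant0$, a change of variable in
  \eqref{eq:E} gives
  \begin{equation}
    \label{eq:E0}
    E_0=\int_0^1\frac{\eps\,d\eps}{\abs X^2\circ\Phi_\eps},
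  \end{equation}
  and elsewhere $E_0=\infty$.  The inequality
  $\abs X^2\geqslant c\abs\mu$ shows that $E_0$ is finite on $B$.  So
  $E_0$ is superharmonic.  For $0<\eps<1$ it follows that
  $E_\eps\leqslant E_0$ is superharmonic and that
  $Y\setminus\Omega_\eps$ is polar.

  Choose an embedded tube $C=[0,1]\times D$ in $Y$, where $D$ is a
  closed ball of dimension $4m-1$, with one end in $B$ and the other
  in $B'$.  Let $\chi\geqslant0$ be a smooth function of compact
  support in $Y$ which equals $1$ on $C$.  Since $-\Delta E_\eps$ is a
  positive measure,
  \begin{equation*}
    \int_{C\cap\Omega_\eps}(-\Delta E_\eps)
    \leqslant-\int_YE_\eps\,\Delta\chi
    \leqslant\int_YE_0\,\abs{\Delta\chi}<\infty.
  \end{equation*}
  By \eqref{eq:identity}, $\int_C\abs{P_\eps}^2$ is bounded
  independently of $\eps$.  The components of $d\Phi_\eps$ along
  $I_1X,I_2X,I_3X$ have total squared norm
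  $3\eps^2\abs X^2/(\abs X^2\circ\Phi_\eps)$.  By \eqref{eq:E0}, the
  integral of this over $C$ is integrable with respect to
  $d\eps/\eps$, so it is bounded along some sequence $\eps_j\to0$.
  Thus the part of $d\Phi_{\eps_j}$ orthogonal to $X$ is bounded in
  $L^2(C)$.

  For almost every $z\in D$, the path $[0,1]\times\{z\}$ avoids all
  the polar sets $Y\setminus\Omega_{\eps_j}$.  By Fubini's theorem and
  Fatou's lemma we may choose such a $z$ for which, along a
  subsequence, the images of the path under $\Phi_{\eps_j}$ have
  bounded length in the metric space $M/S^1$.  Their endpoints
  converge to points of $F$ and $F'$, and $\abs\mu=O(\eps_j)$ along
  them.  Closed balls in $M/S^1$ are compact, so the Arzel\`a--Ascoli
  theorem gives a path from $F$ to $F'$ in
  $\mu^{-1}(0)/S^1=\mu^{-1}(0)$.  This is a contradiction.
\end{proof}

\begin{theorem}
  \label{thm:connected}
  For a torus action on a complete connected hyperk\"ahler manifold,
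  every non-empty fibre of the moment map is connected.
\end{theorem}

\begin{proof}
  We use induction on $\dim M$, and we may assume that the action is
  effective.  If the fibre meets a nut $F$, then it is contained in
  $F$ by Proposition~\ref{prop:nut}.  Now $F$ is a complete, connected
  and $T$-invariant hyperk\"ahler submanifold of smaller dimension, so
  the inductive hypothesis applies.  If the fibre meets no nut, its
  regular points are dense in it by Lemma~\ref{lem:local}.  They form
  a connected set by Proposition~\ref{prop:growth} and
  Theorem~\ref{thm:regular}.
\end{proof}

\section{The image of the moment map}
\label{sec:image}

For a circle acting on a complete manifold there is a quick argument,
familiar from the theory of harmonic morphisms (cf.~\cite{ABB}).  If
$\mu$ omits the value $\zeta$, then $1/\abs{\mu-\zeta}$ is a positive
harmonic function, and so is constant by \cite{CY}.  For tori, and for
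implosions, we must carry out this argument on singular level sets.
This is possible because Lemma~\ref{lem:support} controls the
\emph{ambient} distance function on every stratum.

Let $K\times T$ act on a complete connected manifold $M$, where $K$ is
compact and connected, and possibly trivial.  Fix a stratum $Y$ of
$M\hkq K$, with closure $\overline Y$, and write $\mu=\mu_T$.  For
$y\in\overline Y$ let $\tf_y$ be the Lie algebra of its stabiliser
$T_y$.

\begin{lemma}
  \label{lem:liouville}
  Let $\hf\subset\tf$ be any linear subspace, let $\xi\in\tf$, and put
  $Z=\{y\in\overline Y:\mu(y)|_{\hf}=0\}$.  If
  $\xi\notin\hf+\tf_{y_0}$ for some $y_0\in Z$, then $\mu^\xi$ has a
  zero on $Z$.
\end{lemma}

\begin{proof}
  Suppose that it does not.  Put $\mathfrak c=\kf\oplus\hf$.  For
  $y\in Z$, represented by $x\in M$, define
  \begin{equation*}
    w(y)=\abs{\mu^\xi(x)}^{-2}
    \inf_{\eta\in\mathfrak c}\abs{X_{\xi+\eta}(x)}^2.
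  \end{equation*}
  This function is upper semicontinuous, and $w(y_0)>0$.  Let $\rho$
  be the distance in $M$ from the $(K\times T)$-orbit lying over
  $y_0$.  For each $R>0$ the function $(R^2-\rho^2)^2w$ has a positive
  maximum on the compact set $Z\cap\{\rho\leqslant R\}$.  Let it occur
  at $y$, represented by $x$.

  We first construct a smooth quotient through this point.  Let $H$ be
  the stabiliser of $x$ in $K\times T$, and put
  $\mathfrak l=\mathfrak c^H$.  The fixed set $M^H$ is a totally
  geodesic hyperk\"ahler submanifold, and its points near $x$ have
  stabiliser exactly $H$.  There the moment map of $\mathfrak c$ is
  $H$-invariant and vanishes on $\mathfrak l\cap\LIE H$.  So its zero
  set $Z'\subset M^H$ is, near $x$, the zero level for the locally
  free action of $\mathfrak l/(\mathfrak l\cap\LIE H)$.  The local
  quotient $\Sigma$ of $Z'$ is a hyperk\"ahler manifold \cite{HKLR}.
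  The field $X_\xi$ descends to $\Sigma$, with moment map $\mu^\xi$
  and with norm $\inf_{\eta\in\mathfrak l}\abs{X_{\xi+\eta}}$.
  Averaging over $H$ shows that this equals the infimum over
  $\mathfrak c$.  In particular $d=\dim\Sigma$ is positive.

  Points of $Z'$ near $x$ project into the same stratum of $M\hkq K$
  as $x$, and hence into $Z$ by Theorem~\ref{thm:strata}(ii).  So
  $(R^2-\rho^2)^2w$, viewed on $\Sigma$, has a local maximum at the
  image $\bar x$ of $x$.

  Define a local section of $Z'\to\Sigma$ by lifting the geodesics
  through $\bar x$ horizontally.  Let $\phi$ be the pull-back of
  $R^2-b$ by this section, with $b$ as in Lemma~\ref{lem:support}.  By
  Lemma~\ref{lem:basic}(i), the second fundamental form of $Z'$ in $M$
  has zero trace on each horizontal quaternionic line.  Hence
  $\phi\leqslant R^2-\rho^2$, while at $\bar x$ we have
  \begin{equation*}
    \phi=R^2-\rho^2>0,\qquad\abs{\nabla\phi}\leqslant2R,\qquad
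    \Delta\phi=-2d.
  \end{equation*}

  We now follow Cheng and Yau \cite{CY}.  On $\Sigma$ the function
  $f=\log\abs{\mu^\xi}$ satisfies $\Delta f=\abs{\nabla f}^2=w$, by
  Lemma~\ref{lem:basic}(ii).  Since $\Sigma$ is Ricci-flat, Bochner's
  formula gives
  \begin{equation*}
    \Delta w\geqslant\tfrac2dw^2-2w^{1/2}\abs{\nabla w}.
  \end{equation*}
  The function $\phi^2w$ has a local maximum at $\bar x$.  So there
  $\nabla w=-2w\nabla\phi/\phi$ and $\Delta\log(\phi^2w)\leqslant0$.
  For $u=\phi w^{1/2}$ these relations give
  \begin{equation*}
    \tfrac2du^2\leqslant8Ru+(4d+24)R^2
  \end{equation*}
  at $\bar x$.  Thus $R^4w(y_0)\leqslant u(\bar x)^2\leqslant CR^2$,
  where $C$ depends only on $\dim M$.  This is false for large $R$.
\end{proof}

\begin{lemma}
  \label{lem:perturb}
  Suppose $\tf_Y=0$, and let $\hf$ and $Z$ be as above.  If
  $\hf\cap\tf_y=0$ for some $y\in Z$, then $Z$ contains a point with
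  finite stabiliser.
\end{lemma}

\begin{proof}
  Let $x$ represent $y$.  A small tubular neighbourhood $O$ of its
  $(K\times T)$-orbit retracts onto the orbit, and so admits a
  $K$-invariant, $T$-equivariant map to $T/T_y$ with bounded
  derivative.  Hence there is $c>0$ with
  $\abs{X_{\eta+\kappa}}\geqslant c\abs\eta$ on $O$, for all
  $\eta\in\hf$ and $\kappa\in\kf$.  So on the corresponding part of
  $Y$, the Gram matrix $\Gamma$ of the fields $X_\eta$, $\eta\in\hf$,
  is at least $c^2$.

  Take a principal point $y'\in Y$ close to $y$.  Using
  Corollary~\ref{cor:strata}, move it along the path
  $\exp(I_1X_{\eta(t)})y'$ in $Y$, where $\eta(t)\in\hf$ solves
  \begin{equation*}
    \eta(0)=0,\qquad\Gamma\dot\eta=-\mu_1(y')|_{\hf}.
  \end{equation*}
  While the path stays in $O/K$, both $\dot\eta$ and its speed are
  bounded by a constant multiple of $\abs{\mu_1(y')|_{\hf}}$.  This
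  tends to zero as $y'\to y$, so the path exists for
  $0\leqslant t\leqslant1$ and remains close to $y$.  At its end
  $\mu_1|_{\hf}=0$, while $\mu_2$, $\mu_3$ and the stabiliser have not
  changed.  Now repeat with $I_2$ and $I_3$.
\end{proof}

\begin{theorem}
  \label{thm:image}
  Let $K\times T$ act on a complete hyperk\"ahler manifold $M$, and
  let $Y$ be a stratum of $M\hkq K$.  Then $\mu_T(\overline Y)$ is the
  whole of the affine subspace $A(Y)$ of \eqref{eq:flat}.  Moreover
  the regular points of $Y$ in any fibre of $\mu_T$ form a connected
  or empty set.
\end{theorem}

\begin{proof}
  The last statement follows from Corollary~\ref{cor:strata} and
  Theorem~\ref{thm:regular}.  For the first, we replace $T$ by a
  subtorus complementary to $\tf_Y$, and add a constant to $\mu$.  It
  is then enough to show that $\mu$ has a zero on $\overline Y$ when
  $\tf_Y=0$.  Suppose that it has none.

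  There are countably many strata and countably many subtori.  The
  fixed set of a subtorus in a stratum has countably many components,
  and the moment map of the subtorus is constant on each.  So the
  subspaces $\tf_y$ and $\ker(\mu(y)|_{\tf_y})$, for
  $y\in\overline Y$, form a countable family.  Choose a full flag
  $0=\hf_0\subset\dots\subset\hf_k=\tf$ in general position with
  respect to all of them.  The flag will usually be irrational.  Put
  $Z_j=\{y\in\overline Y:\mu(y)|_{\hf_j}=0\}$, and let $j<k$ be the
  largest index for which $Z_j$ is non-empty.

  Let $y\in Z_j$, and suppose that $\hf_j\cap\tf_y\ne0$.  Then
  $\hf_j+\tf_y=\tf$.  Also $\hf_j$ has the same non-zero intersection
  with $\ker(\mu(y)|_{\tf_y})$ as with $\tf_y$, so by general position
  these two subspaces are equal.  This gives $\mu(y)=0$, contrary to
  assumption.

  So $\hf_j\cap\tf_y=0$.  By Lemma~\ref{lem:perturb}, $Z_j$ contains a
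  point with finite stabiliser.  Lemma~\ref{lem:liouville}, with
  $\xi\in\hf_{j+1}\setminus\hf_j$, now shows that $Z_{j+1}$ is
  non-empty.  This contradicts the choice of $j$.
\end{proof}

Taking $K$ trivial and using Theorem~\ref{thm:connected}, we obtain
our main result.

\begin{theorem}
  \label{thm:main}
  Let $M$ be a complete connected hyperk\"ahler manifold with an
  effective tri-Hamiltonian action of a torus $T$.  Then the moment
  map $\mu\colon M\to\tf^*\otimes\R^3$ is surjective, and all its
  fibres are connected.
\end{theorem}

\section{Implosions and Kostant varieties}
\label{sec:implosion}

Now let $K=\SU(n)$ and $G=\SL(n,\C)$, with Weyl group $W$.  Let
$\tf_\C$ be the space of traceless diagonal matrices, and let
$\tf_\C^\reg$ consist of those with distinct entries.  The Kostant
variety $\mathcal V_\lambda$ is the set of matrices with the same
characteristic polynomial as $\lambda\in\tf_\C$.

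We recall what we need from \cite[\S\S5, 7, 8]{DKS}.  The universal
implosion $Q=\mathbb M\hkq H$ is the quotient of a flat space
$\mathbb M$ of quivers by the linear action of $H=\prod_{j<n}\SU(j)$.
There is a commuting linear action of $K\times T$, where $T$ is a
torus of rank $n-1$.  We write $\tau$ for the moment map of $T$.
After a suitable linear identification, $\tau_\C$ takes values in
$\tf_\C$, and minus the complex moment map of $K$ at $q\in Q$ lies in
$\mathcal V_{\tau_\C(q)}$.

As an affine variety, $Q$ is the quotient of $G\times\mathfrak b$ by a
maximal unipotent subgroup, where $\mathfrak b$ is the Borel
subalgebra.  Localising at the discriminant identifies
$Q^\circ=\tau_\C^{-1}(\tf_\C^\reg)$ with $G\times\tf_\C^\reg$.  This
set lies in the stratum where $H$ acts freely, and the complex moment
map of $K$ on it is $(g,\lambda)\mapsto-g\lambda g^{-1}$.

If $K$ acts on $M$, the implosion is
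\begin{equation*}
  M_\impl=(M\times Q)\hkq K=(M\times\mathbb M)\hkq(K\times H).
\end{equation*}
Its torus reductions $M_\zeta=\tau^{-1}(\zeta)/T$ play the role of the
reductions of $M$ at non-central levels.

\begin{theorem}
  \label{thm:nonab}
  Let $M$ be a complete connected hyperk\"ahler manifold with a
  tri-Hamiltonian action of $\SU(n)$.  Suppose that $\mu_\C(M)$
  contains a matrix with distinct eigenvalues.
  \begin{enumerate}
  \item There is a complex affine subspace $A\subset\tf_\C$ such that
    $\mu_\C(M)$ meets $\mathcal V_\lambda$ if and only if
    $\lambda\in WA$.
  \item Suppose that $\mu_\C$ is a submersion at some point.  Then
    $A=\tf_\C$, and $M_\zeta$ is non-empty for every $\zeta$.  There
    is a divisor $c$ of $n!$ such that $M_\zeta$ has exactly $c$
    components whenever $\zeta_\C\in\tf_\C^\reg$ and $T$ acts on
    $\tau^{-1}(\zeta)$ with finite stabilisers.
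  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $M^\circ$ be the set where $\mu_\C$ has distinct eigenvalues.
  It is the complement of a proper analytic subset, so it is connected
  and dense.  By Proposition~\ref{prop:growth}, $G$ acts
  holomorphically on $(M,I_1)$.  The cross-section
  $C=\mu_\C^{-1}(\tf_\C^\reg)$ is a complex submanifold, and
  $G\times_{T_\C}C\to M^\circ$ is a Galois covering with group $W$;
  here $T_\C$ is the diagonal torus.  So $W$ permutes the components
  $C_1,\dots,C_c$ of $C$ transitively.  Thus $c$ divides $n!$, and
  $GC_i=M^\circ$ for each $i$.

  Let $M_\impl^\circ$ be the open set of $M_\impl$ where
  $\tau_\C\in\tf_\C^\reg$.  We claim that it is isomorphic to $C$,
  with $\tau_\C$ corresponding to $\mu_\C$.  The zero level of the
  complex moment map in $M\times Q^\circ$ is $G\times C$.  So we need
  only show that each $G$-orbit in it meets the zero level of the real
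  moment map.

  Let $(x,q)\in M\times Q^\circ$ and let $\eta\in\kf$ be a unit
  vector.  Put $\varphi(s)=\frac14\abs{e^{is\eta}q}^2$, where the norm
  on $Q$ is induced from $\mathbb M$.  Since the moment maps on
  $\mathbb M$ are quadratic, $\varphi'$ is the real moment map of
  $\eta$ along this curve, and $\varphi$ is convex.  The entries of
  $g\in G$, multiplied by a power of the discriminant, are regular
  functions on $Q$, so they are bounded by a polynomial in the norm.
  Therefore $\varphi$ grows exponentially, and $\varphi'(s)\to\infty$.
  As $\mu_1^\eta(e^{is\eta}x)$ is non-decreasing,
  Lemma~\ref{lem:criterion} proves the claim.

  The set $M_\impl^\circ$ lies in the part of $M_\impl$ where
  $K\times H$ acts freely.  If it meets a stratum, it does so in the
  complement of a proper analytic subset.  So it meets exactly $c$
  strata $Y_1,\dots,Y_c$, and
  $\overline{Y_i}\cap M_\impl^\circ=C_i\subset Y_i$.

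  By Theorem~\ref{thm:image}, $A_i=\tau_\C(\overline{Y_i})$ is a
  complex affine subspace.  If $\lambda\in A_i$, the moment map
  equation gives a point $x\in M$ with
  $\mu_\C(x)\in\mathcal V_\lambda$.  Conversely, the eigenvalues of
  $\mu_\C(x)$ form a point of $WA_i$ whenever $x\in GC_i=M^\circ$.
  Since $WA_i$ is closed, this holds for all $x\in M$.  So (i) holds
  with $A=A_i$, for any $i$.

  Under the hypothesis of (ii), $WA_i$ has non-empty interior, and so
  $A_i=\tf_\C$ for every $i$.  Thus $T$ acts on each $Y_i$ with finite
  kernel, and Theorem~\ref{thm:image} shows that $\tau^{-1}(\zeta)$
  meets each $\overline{Y_i}$.  For $\zeta$ as in the last statement,
  these intersections are disjoint, cover the fibre, and consist of
  regular points of the $Y_i$.  Each is connected by
  Theorem~\ref{thm:image}.
\end{proof}

\begin{example}
  Let $\SU(2)$ act on $M=T^*\C^2$, with
  $\mu_\C(z,w)=z\otimes w-\frac12w(z)$.  This matrix lies in
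  $\tf_\C^\reg$ exactly when $z$ and $w$ are non-zero multiples of a
  basis vector and of its dual.  So $c=2=\abs W$, and a generic
  $M_\zeta$ consists of two points.  It is the quotient by $\SU(2)$ of
  the product of $M$ with an Eguchi--Hanson space, which is a complete
  manifold.  On the Eguchi--Hanson space itself the moment map has no
  zeros.  So neither conclusion of Theorem~\ref{thm:main} holds for
  $\SU(2)$, in agreement with \cite{DS2}.
\end{example}

\begin{example}
  Completeness cannot be dropped from Theorem~\ref{thm:main}.  The
  circle action on $\HH\setminus\{0\}$ is integrable, but its moment
  map omits the origin.  If we delete from $\HH^2$ an invariant closed
  subset of one regular fibre which separates that fibre, we obtain a
  connected manifold whose moment map has a disconnected fibre.
\end{example}

\begin{remark}
  We have not proved that the singular fibres of $\overline Y$ in
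  Theorem~\ref{thm:image} are connected when $K$ is non-trivial.  Nor
  have we proved Theorem~\ref{thm:nonab} for other compact groups.
  For those groups the analogue of the variety $Q$ has symplectic
  singularities \cite{Ga}, and such singularities are now known to be
  hyperk\"ahler cones \cite{XZ,Od}.  Our argument, however, uses the
  presentation of $Q$ as a quotient of a complete manifold.
\end{remark}

\begin{thebibliography}{HKLR}

\bibitem[ABB]{ABB} R.~Ababou, P.~Baird and J.~Brossard,
  \emph{Polyn\^omes semi-conformes et morphismes harmoniques},
  Math. Z. \textbf{231} (1999), 589--604.

\bibitem[Al]{Al} S.~Alesker, \emph{Non-commutative linear algebra and
  plurisubharmonic functions of quaternionic variables},
  Bull. Sci. Math. \textbf{127} (2003), 1--35.

\bibitem[At]{At} M.~F. Atiyah, \emph{Convexity and commuting
  Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

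\bibitem[Bi]{Bi} R.~Bielawski, \emph{Complete hyper-K\"ahler
  $4n$-manifolds with a local tri-Hamiltonian $\R^n$-action},
  Math. Ann. \textbf{314} (1999), 505--528.

\bibitem[BD]{BD} R.~Bielawski and A.~Dancer, \emph{The geometry and
  topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom.
  \textbf{8} (2000), 727--760.

\bibitem[Ca]{Ca} E.~Calabi, \emph{An extension of E.~Hopf's maximum
  principle with an application to Riemannian geometry}, Duke Math. J.
  \textbf{25} (1958), 45--56.

\bibitem[CY]{CY} S.~Y. Cheng and S.-T. Yau, \emph{Differential
  equations on Riemannian manifolds and their geometric applications},
  Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map
  for representations of quivers}, Compositio Math. \textbf{126}
  (2001), 257--293.

\bibitem[DKS]{DKS} A.~Dancer, F.~Kirwan and A.~Swann, \emph{Implosion
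  for hyperk\"ahler manifolds}, Compos. Math. \textbf{149} (2013),
  1592--1630; arXiv:1209.1578.

\bibitem[DS1]{DS1} A.~Dancer and A.~Swann, \emph{The geometry of
  singular quaternionic K\"ahler quotients}, Internat. J. Math.
  \textbf{8} (1997), 595--610.

\bibitem[DS2]{DS2} A.~Dancer and A.~Swann, \emph{Hypertoric manifolds
  and hyperK\"ahler moment maps}, arXiv:1607.04078.

\bibitem[Fi]{Fi} J.~Fisher, \emph{Morse theory with the norm-square of
  a hyperk\"ahler moment map}, Q. J. Math. \textbf{65} (2014),
  149--173.

\bibitem[Ga]{Ga} T.~Gannon, \emph{Proof of the Ginzburg--Kazhdan
  conjecture}, Adv. Math. \textbf{448} (2024).

\bibitem[GJS]{GJS} V.~Guillemin, L.~Jeffrey and R.~Sjamaar,
  \emph{Symplectic implosion}, Transform. Groups \textbf{7} (2002),
  155--184.

\bibitem[GS]{GS} V.~Guillemin and S.~Sternberg, \emph{Convexity
  properties of the moment mapping}, Invent. Math. \textbf{67} (1982),
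  491--513.

\bibitem[HKM]{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio,
  \emph{Nonlinear potential theory of degenerate elliptic equations},
  Oxford University Press, 1993.

\bibitem[HH]{HH} P.~Heinzner and A.~Huckleberry, \emph{K\"ahlerian
  potentials and convexity properties of the moment map},
  Invent. Math. \textbf{126} (1996), 65--84.

\bibitem[HKLR]{HKLR} N.~J. Hitchin, A.~Karlhede, U.~Lindstr\"om and
  M.~Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry},
  Comm. Math. Phys. \textbf{108} (1987), 535--589.

\bibitem[JKK]{JKK} L.~Jeffrey, Y.-H. Kiem and F.~Kirwan, \emph{On the
  cohomology of hyperk\"ahler quotients}, Transform. Groups
  \textbf{14} (2009), 801--823.

\bibitem[Ki1]{Ki} F.~Kirwan, \emph{Convexity properties of the moment
  mapping, III}, Invent. Math. \textbf{77} (1984), 547--552.

\bibitem[Ki2]{Ki2} F.~Kirwan, \emph{Cohomology of quotients in
  symplectic and algebraic geometry}, Princeton University Press,
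  1984.

\bibitem[Kis]{Kis} C.~O. Kiselman, \emph{The partial Legendre
  transformation for plurisubharmonic functions}, Invent. Math.
  \textbf{49} (1978), 137--148.

\bibitem[Kn]{Kn} F.~Knop, \emph{Weylgruppe und Momentabbildung},
  Invent. Math. \textbf{99} (1990), 1--23.

\bibitem[KLZ]{KLZ} S.~Kong, P.~Li and D.~Zhou, \emph{Spectrum of the
  Laplacian on quaternionic K\"ahler manifolds}, J. Differential Geom.
  \textbf{78} (2008), 295--332.

\bibitem[Li]{Liu} G.~Liu, \emph{Three-circle theorem and dimension
  estimate for holomorphic functions on K\"ahler manifolds},
  Duke Math. J. \textbf{165} (2016), 2899--2919.

\bibitem[Lo]{Lo} I.~Losev, \emph{On fibers of algebraic invariant
  moment maps}, Transform. Groups \textbf{14} (2009), 887--930.

\bibitem[Ma]{Ma} M.~Mayrand, \emph{Stratification of singular
  hyperk\"ahler quotients}, Complex Manifolds \textbf{9} (2022),
  261--284.

\bibitem[Mu]{Mu} I.~Mundet i Riera, \emph{A Hitchin--Kobayashi
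  correspondence for K\"ahler fibrations}, J. Reine Angew. Math.
  \textbf{528} (2000), 41--80.

\bibitem[Od]{Od} Y.~Odaka, \emph{Symplectic singularity as
  hyperK\"ahler cone}, arXiv:2610.35510.

\bibitem[XZ]{XZ} C.~Xu and Z.~Zhuang, \emph{Stable degeneration,
  non-degenerate forms, and Kaledin's conjecture}, with an appendix by
  H.~Guenancia, arXiv:2606.02401.

\end{thebibliography}

\end{document}
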